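\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Res}{Res}

\title{Density of stable mappings over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Thom--Mather theorem over $p$-adic fields: in all dimensions,
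the topologically stable maps on a compact manifold are open and dense among
smooth maps, and among analytic ones. The homeomorphisms involved can be taken
bi-H\"older and volume-preserving, which is impossible over the reals.
\end{abstract}

\tableofcontents

\section{Introduction}

A map $f$ between manifolds is called stable if every map $g$ close to $f$
satisfies $g\circ\varphi=\psi\circ f$ for some changes of coordinates $\varphi$
and $\psi$. Much of singularity theory grew out of the question whether stable
maps are dense. In this paper we answer it over a $p$-adic field, that is a
finite extension $K$ of $\QQ_p$. We begin with what is known over $\RR$ and
over $K$.

\medskip
Over the reals, take the source to be compact. If $\varphi$ and $\psi$ are
diffeomorphisms, Thom found that stable maps need not be dense, and Mather
\cite{Ma71} determined the ``nice dimensions'' in which they are. If $\varphi$
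and $\psi$ are only homeomorphisms, stable maps are always dense. This is the
Thom--Mather theorem \cite{Ma76,GWPL}. The survey \cite{Ru} gives its history
and discusses the intermediate, Lipschitz version of the problem.

The proof integrates vector fields which are tangent to a stratification and
are glued by partitions of unity. This method is not available over $K$, where
a smooth function with zero derivative need not even be locally constant
\cite{Sch}. Parts of the surrounding theory do exist. Semi-algebraic sets over
$K$ have cell decompositions \cite{De}, regular stratifications \cite{CCL} and
triangulations \cite{Da}. The stratifications of Halupczok \cite{Ha} give
isometric trivialisations of definable sets when the residue characteristic is
zero or large. Kerner \cite{Ke} has developed the algebraic theory of stable
germs over general fields. These results concern definable sets or germs. To
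our knowledge, the density of topologically stable maps over $K$ has not been
treated before.

\medskip
A compact analytic manifold over $K$ is a finite disjoint union of balls
\cite{Se}, so it is enough to consider maps from a compact open set
$N\subseteq K^n$ to $K^m$. We call a homeomorphism {\bf admissible} if it
preserves the Haar measure and is H\"older continuous together with its inverse.

\begin{theorem*}[Density]
For all $n,m\geq1$ there is an integer $r$ with the following property. Let
$\cE$ be the space of $C^s$ maps from $N$ to $K^m$, where $r\leq s\leq\infty$,
or the space of locally analytic maps. Then every $f$ in a dense open subset
of $\cE$ has a neighbourhood in which each map $g$ satisfies
$g\circ\varphi=\psi\circ f$ for some admissible homeomorphisms $\varphi$ of
$N$ and $\psi$ of $K^m$.
\end{theorem*}

Our main result, Theorem~\ref{th:main}, is more precise. It shows that a
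general polynomial map of large degree is stable under all $C^r$-small
perturbations, with $\varphi$ and $\psi$ close to the identity.

\begin{remark}
The real counterpart of this statement is false, even for Morse functions. A
homeomorphism of $\RR$ which preserves the Lebesgue measure is an isometry. So
it cannot send the image of a non-constant function $f$ on a compact connected
manifold onto the image of $(1+\delta)f$, for $\delta>0$.
\end{remark}

When $n\geq m$, the direct image of the Haar measure by a general map $g$ has a
density $\omega_g$. For a polynomial map, $\omega_g(y)$ is the local density
of solutions of $g(x)=y$ which occurs in the circle method. It may be unbounded
near the critical values, and its integrability is studied in \cite{GHS}.

\begin{theorem*}[Fibre Volumes]
If $n\geq m$, the distribution function $u\mapsto\vol\{\omega_g>u\}$ is a
locally constant function of $g$ on a dense open subset of $\cE$. In particular
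all the Lebesgue norms of $\omega_g$ are locally constant there.
\end{theorem*}

Section~\ref{se:notation} fixes the notation and ends with the statement of
Theorem~\ref{th:main}. The two results above are deduced from it in
Section~\ref{se:appli}. Its proof has three independent ingredients.
Section~\ref{se:fibres} bounds the singularities of the fibres of a general
polynomial map. Section~\ref{se:motion} moves every point of an affine space
analytically with a parameter, in such a way that volumes and the absolute
values of given polynomials do not change. These motions take the place of the
flows. Section~\ref{se:division} proves a division theorem for differentiable
functions. In Section~\ref{se:prep} we use it to replace an arbitrary
perturbation by a polynomial one which varies slowly with the point of the
target. The homeomorphisms are built in Section~\ref{se:stab}.

\begin{remark}
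Several classical ideas enter the proof. Trivialising a family by a tower of
discriminants is the method of Zariski and Varchenko \cite{Va72}, applied to
germs of smooth maps in \cite{Va74}. Hardt and Sullivan \cite{HS} and
Parusi\'nski and P\u{a}unescu \cite{PP} obtained in this way trivialisations
which are analytic in the parameter. Proposition~\ref{pr:motion} is an
ultrametric version of their construction (see \cite{Si} for non-archimedean
motions in dynamics). The shears used there are the good directions by which
Darni\`ere \cite[Section~4]{Da} makes the centres of $p$-adic cells extend
continuously. Section~\ref{se:fibres} follows an argument of Tougeron
\cite{To}, and Sections~\ref{se:division} and \ref{se:prep} are modelled on
the division theorem of Malgrange \cite{Mal} and the implicit function theorem
of \cite{To}.
\end{remark}

We leave the following questions open.

\begin{problem}
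For which pairs $(n,m)$ does the Density Theorem hold with bi-Lipschitz
homeomorphisms, or with isometries?
\end{problem}

\begin{problem}
Are topologically stable maps dense over local fields of positive
characteristic? Section~\ref{se:motion} uses means of roots, hence
characteristic zero.
\end{problem}

\section{Prerequisites and notation}\label{se:notation}

Throughout, $K$ is a finite extension of $\QQ_p$, with valuation ring $R$,
uniformiser $\pi$ and algebraic closure $\overline K$. The absolute value is
normalised by $|\pi|^{-1}=\#(R/\pi R)$.

\subsection{Norms and volumes}

The norm $|\cdot|$ of a vector, a matrix or a polynomial is the largest
absolute value of its coefficients. Balls are closed and their radii are in
$|K^\times|$. The Haar measure $\vol$ on $K^n$ gives volume $\varepsilon^n$ to
a ball of radius $\varepsilon$. Bijective isometries preserve it.

We often use the following consequence of the contraction principle. If $e$ is
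Lipschitz with constant $<1$ on a ball of $K^n$, then $x\mapsto x+e(x)$ is an
isometry onto a ball of the same radius. If $e$ is so on $K^n$, this map is a
bijective isometry of $K^n$.

The letters $C$ and $\alpha$ denote positive constants which may change from
line to line. H\"older estimates only involve bounded quantities, so $\alpha$
can always be decreased.

\subsection{Roots and factors}

In the next two standard lemmas the coefficients lie in any non-archimedean
valued field, and $M\geq1$.

\begin{lemma}\label{le:roots}
Let $F,\widetilde F$ be split monic polynomials of degree $d$ and norm at most
$M$. Their roots can be numbered so that
$|\xi_i-\tilde\xi_i|\leq M|F-\widetilde F|^{1/d}$ for all $i$.
\end{lemma}

\begin{proof}
All the roots have absolute value at most $M$. Consider a disc centred at one
of them, of radius $u>M|F-\widetilde F|^{1/d}$. On this disc the Gauss norm of
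$F$ is at least $u^d$, and that of $F-\widetilde F$ is smaller than $u^d$. So
$F$ and $\widetilde F$ have the same number of roots in it.
\end{proof}

\begin{lemma}\label{le:sylv}
Let $G_1,G_2$ be coprime monic polynomials of norm at most $M$, with
$d=\deg G_1G_2\geq1$. The map $(U_1,U_2)\mapsto U_1G_2+U_2G_1$, where
$\deg U_i<\deg G_i$, is a linear bijection onto the polynomials of degree $<d$.
Its inverse has norm at most $M^d/|\Res(G_1,G_2)|$.
\end{lemma}

This is Cramer's rule for the Sylvester matrix.

\subsection{Non-degenerate forms}

Fix $n,m\geq1$. For a polynomial map $P$ with $n$ variables and $m$ components,
let $I(P)$ be the ideal generated by the components of $P$ and the $m\times m$
minors of its Jacobian matrix. There are no such minors if $n<m$. We refer to
these polynomials as the {\bf generators} of $I(P)$, and we let
\[
 \len P=\dim\overline K[x]/I(P).
\]
A homogeneous map $H$ of degree $D\geq2$ is {\bf non-degenerate} if $\len H$ is
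finite, that is if the origin is the only zero of $I(H)$ over $\overline K$.
We write $\cP_D$ for the space of polynomial maps of degree $<D$.

\begin{remark}\label{re:nondeg}
Non-degeneracy is a Zariski open condition. It is satisfied by the map with
components $\sum_i i^{j-1}x_i^D$, $1\leq j\leq m$. Indeed, by Vandermonde a
non-trivial zero of this map has more than $m$ non-zero coordinates, and then
the Jacobian matrix has rank $m$.

If $n\geq m$ and $H$ is non-degenerate, one of its $m\times m$ minors is a
non-zero polynomial. Otherwise $H^{-1}(0)$ would be the zero set of $I(H)$ and
would have dimension at least $n-m+1$. The same minor of $H+t$ is then non-zero
for every $t\in\cP_D$, so the critical set of $H+t$ has volume zero.
\end{remark}

\subsection{Stable maps}

Let $N\subseteq K^n$ be compact and open. For $h:N\to K^m$ and $r\geq1$, let
$\|h\|_r$ be the infimum of the numbers $A$ with the following two properties:
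\begin{itemize}
\item $|h|\leq A$ on $N$;
\item for every ball $B\subseteq N$, of radius $\varepsilon$ say, there is a
polynomial map $h_B$ of degree $<r$ such that $|h-h_B|\leq A\varepsilon^r$ on
$B$.
\end{itemize}
This is a norm on the space of maps for which it is finite. It is the only
notion of differentiability used in the proof.

Admissible homeomorphisms of $K^m$ are required to be the identity outside a
ball. Two maps $f,g:N\to K^m$ are {\bf equivalent} if
$g\circ\varphi=\psi\circ f$ with $\varphi$ and $\psi$ admissible. We say that
$f$ is {\bf $r$-stable} if, for every $\eta>0$, each map $g$ with
$\|g-f\|_r$ small enough is equivalent to $f$ by means of homeomorphisms which
move no point by more than $\eta$.

\begin{theorem}[Stability]\label{th:main}
There are integers $r$ and $D_0$, depending only on $n$ and $m$, with the
following property. Let $N\subseteq K^n$ be the disjoint union of balls
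$N_1,\dots,N_k$, and let $H_1,\dots,H_k$ be non-degenerate of degree
$D\geq D_0$. Then there is a non-zero polynomial $\Delta$ on $\cP_D^k$ such
that, whenever $\Delta(t_1,\dots,t_k)\neq0$, the map equal to $H_j+t_j$ on each
$N_j$ is $r$-stable.
\end{theorem}

\section{Applications}\label{se:appli}

Here we take Theorem~\ref{th:main} for granted. Nothing in this section is used
later.

\begin{theorem}\label{th:dense}
Let $\cE$ be a topological vector space of maps from $N$ to $K^m$. Assume that
the locally polynomial maps form a dense subspace of $\cE$, and that
$\|\cdot\|_r$ is finite and continuous on $\cE$. Then the maps which are
equivalent to all the maps in some neighbourhood form a dense open subset of
$\cE$.
\end{theorem}

\begin{proof}
This set is open because equivalence is an equivalence relation. Let $f_0$ be
locally polynomial. Choose a partition of $N$ in balls on which $f_0$ is
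polynomial, and $D\geq D_0$ larger than the degrees involved. The maps of
degree at most $D$ on each ball form a finite dimensional space containing
$f_0$. By Remark~\ref{re:nondeg} and Theorem~\ref{th:main}, the $r$-stable maps
are dense in it. They belong to our set by continuity of $\|\cdot\|_r$.
\end{proof}

The Density Theorem follows. Indeed, locally polynomial maps are dense in
$C^s(N,K^m)$ by \cite{Gl}. For $s\geq r$, Taylor's formula with continuous
remainder \cite[Section~5]{BGN} and the compactness of $N$ show that
$\|\cdot\|_r$ is finite on this Fr\'echet space. It is a supremum of continuous
seminorms, so it is continuous by the Banach--Steinhaus theorem. For maps given
by convergent power series on the balls of a fixed partition, $\|\cdot\|_r$ is
at most a constant times the Gauss norm, and polynomials are dense. Both
properties pass to the inductive limit of these spaces, which is the space of
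locally analytic maps.

\begin{theorem}\label{th:fibre}
Let $\cE$ be as in Theorem~\ref{th:dense} and $n\geq m$. There is a dense open
subset of $\cE$ on which $g_*\vol$ has a density $\omega_g$, and on which the
function $u\mapsto\vol\{\omega_g>u\}$ is locally independent of $g$.
\end{theorem}

\begin{proof}
Let $f$ be one of the $r$-stable maps given by Theorem~\ref{th:main}. As we
have just seen, they are dense in $\cE$. By Remark~\ref{re:nondeg}, $f$ is a
submersion almost everywhere, so $\omega_f$ exists. For $g$ near $f$ we have
\[
 g_*\vol=g_*\varphi_*\vol=\psi_*f_*\vol .
\]
Since $\psi$ preserves volumes, $\omega_g$ exists and
$\omega_g\circ\psi=\omega_f$ almost everywhere.
\end{proof}

\begin{remark}
One cannot ask for $\varphi$ and $\psi$ to be smooth diffeomorphisms, since
Thom's example (see \cite{Ru}) works over $K$. Let $n=m=9$. There is a
non-empty open set of smooth maps whose differential meets the matrices of
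corank $3$ transversally somewhere. At a point of corank $3$ the second
derivative gives an element of the $18$-dimensional space
$\mathrm{Hom}(S^2K^3,K^3)$. It is defined up to
$\mathrm{GL}_3\times\mathrm{GL}_3$, whose orbits have dimension at most $17$.
A general map has countably many such points, whereas its small quadratic
perturbations exhibit uncountably many orbits.
\end{remark}

\section{Singular fibres}\label{se:fibres}

Let $H$ be non-degenerate of degree $D$. Regard $t\in\cP_D$ and $y\in K^m$ as
tuples of variables. Then
\begin{equation}\label{eq:finite}
 K[t,y,x]/I(H+t-y)\ \text{ is a finite $K[t,y]$-module.}
\end{equation}
Indeed every monomial in $x$ of large degree is a homogeneous combination of
the non-zero generators of $I(H)$. These differ from the corresponding
generators of $I(H+t-y)$ by terms of lower degree in $x$.

\begin{lemma}\label{le:length}
There are integers $c$ and $D_1$, depending only on $n$ and $m$, such that for
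$D\geq D_1$ the set of $t\in\cP_D$ with $\len(H+t)>c$ has codimension $>m$.
\end{lemma}

\begin{proof}
We work over $\overline K$. Let $\mathfrak m$ be the ideal of the origin and
$d_l(P)=\dim\overline K[x]/(I(P)+\mathfrak m^l)$. This number depends only on
the $l$-jet of $P$. The condition $d_l\geq l$ defines over $\QQ$ a closed
subset $Z_l$ of the space of $l$-jets. The sequence $(d_l)$ is non-decreasing,
and it is stationary as soon as two consecutive terms are equal. So if the jet
of $P$ is not in $Z_l$, then $I(P)$ has colength $<l$ at the origin. In
particular $Z_{l+1}$ is contained in the inverse image of $Z_l$.

We claim that the codimension of $Z_l$ tends to infinity. Otherwise it is
constant for $l\geq l_0$. Every component of $Z_l$ of minimal codimension is
then the inverse image of a component of $Z_{l_0}$. So some component $Y$ of
$Z_{l_0}$ has its inverse image in $Z_l$ for infinitely many $l$. Take a
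polynomial map $P\in Y$ of degree at most $l_0$, and a non-degenerate $H'$ of
degree $>l_0$. By (\ref{eq:finite}), $\len(P+H')$ is finite. Hence the jet of
$P+H'$ is outside $Z_l$ for large $l$, a contradiction.

Fix $l$ such that $Z_l$ has codimension $>n+m$, and let
$D\geq D_1=\max(l+1,2m+2)$. The elements of $\cP_D$ realise every $l$-jet at any
given point. So the maps $H+t$ whose jet at some point lies in $Z_l$ have
codimension $>m$. The elements of $\cP_D$ also realise all $1$-jets at any $m+1$
distinct points. The vanishing of $I(P)$ at a point is a condition of
codimension at least $n+1$ on the $1$-jet. So the maps for which $I(H+t)$ has
more than $m$ zeros have codimension at least $(m+1)(n+1)-(m+1)n=m+1$. All the
other maps have length at most $c=ml$.
\end{proof}

\begin{proposition}\label{pr:monic}
Let $D\geq D_1$. There are a non-zero $\Delta_0\in K[t]$ and finitely many
polynomials $s\in K[t,y]$ such that:
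\begin{enumerate}
\item if $\Delta_0(t)\neq0$ then, for every $y$, one of the $s(t,y)$ is
non-zero;
\item for each $s$ there are monic polynomials $W_1,\dots,W_n$ of degree $c$ in
one variable over $K[t,y][1/s]$, with $W_i(x_i)\in I(H+t-y)[1/s]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be the Zariski open set where the fibre of the module (\ref{eq:finite})
has dimension at most $c$. By Lemma~\ref{le:length} its complement has
codimension $>m$. So the projection of this complement to $\cP_D$ lies in a
hypersurface $\Delta_0=0$. By Nakayama's lemma, $U$ is covered by finitely many
open sets $s\neq0$ on which the module has $c$ generators. The Cayley--Hamilton
theorem for the multiplication by $x_i$ gives $W_i$.
\end{proof}

It matters for Section~\ref{se:prep} that $c$ does not depend on $D$.

\section{Analytic motions}\label{se:motion}

Let $t=(t_1,\dots,t_a)$ be variables and $\varepsilon\in|K^\times|$. We write
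$T_\varepsilon$ for the ball $|t|\leq\varepsilon$ of $K^a$, and
$\cA_\varepsilon$ for the algebra of power series $w=\sum w_Jt^J$ over $K$ with
$|w_J|\varepsilon^{|J|}\to0$. Its Gauss norm
$\|w\|=\max|w_J|\varepsilon^{|J|}$ is multiplicative. We have
\begin{equation}\label{eq:cauchy}
 |w(t)-w(t')|\leq\varepsilon^{-1}\|w\|\,|t-t'|
 \qquad(t,t'\in T_\varepsilon).
\end{equation}
Replacing $\varepsilon$ by $\kappa\varepsilon$, with $\kappa\leq1$, multiplies
$\|w-w(0)\|$ by at most $\kappa$.

We call $w$ {\bf steady} if it is zero or invertible. The second case means
that $\|w-w(0)\|<|w(0)|$. A steady function satisfies $|w(t)|=\|w\|$ on
$T_\varepsilon$. All this applies as well over a finite extension of $K$.

\subsection{Motion of the line}

For a monic polynomial $F\in\cA_\varepsilon[z]$ with roots $\xi_i$, counted
with multiplicity, let
\[
 F^\#=\prod_{i,j}\big(z-(\xi_i-\xi_j)\big).
\]
Its coefficients are universal polynomials in those of $F$. We call $F$
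{\bf equisingular} if they are all steady. Multiple roots are allowed. The next
lemma is an elementary relative of the results of Dwork and Robba \cite{DR} on
the radius of convergence of algebraic functions.

\begin{lemma}\label{le:split}
For every $d\geq1$ there is $\kappa\in|K^\times|$, $\kappa<1$, with the
following property. Let $F\in\cA_\varepsilon[z]$ be equisingular of degree $d$.
Then its roots $\xi_i$ belong to $\cA_{\kappa\varepsilon}\otimes K'$ for some
finite Galois extension $K'$ of $K$. In this algebra the functions
$\zeta_i=\xi_i-\xi_i(0)$ satisfy
\begin{equation}\label{eq:diff}
 \|\zeta_i-\zeta_j\|\leq|\pi\, d!|\cdot|\xi_i(0)-\xi_j(0)|.
\end{equation}
In particular the differences $\xi_i-\xi_j$ are steady.
\end{lemma}

\begin{proof}
For $G=\sum a_lz^l$ and $u>0$ let $\nu_u(G)=\max\|a_l\|u^l$ and
$\nu^0_u(G)=\max|a_l(0)|u^l$. Both are multiplicative, and
$\nu_u^0\leq\nu_u$. We only use the following consequence of the assumption:
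\begin{equation}\label{eq:newton}
 \nu_u(F^\#)=\nu_u^0(F^\#)\quad\text{for all }u>0 .
\end{equation}
This equality persists when $\varepsilon$ decreases or $K$ is extended, and it
passes to every monic factor of $F^\#$. So every monic factor of $F$ satisfies
(\ref{eq:newton}) too.

We show by induction on $d$ that (\ref{eq:newton}) forces $F$ to split, after a
finite extension of $K$ and a decrease of $\varepsilon$ by a bounded factor.
Extend the Gauss norm to a splitting field of $F$. Then
$\nu_u(F^\#)=\prod\max(u,\|\xi_i-\xi_j\|)$. There is a similar formula for
$\nu_u^0(F^\#)$ in terms of the roots of $F_0=F_{|t=0}$. Hence the sets of roots
of $F$ and of $F_0$ have the same diameter.

After translating $z$ by an element of $\cA_\varepsilon$ we may assume that
$\sum\xi_i=0$. If all the roots are zero we are done. Otherwise, rescale $z$ by
an algebraic constant so that $\max\|\xi_i\|=1$. Since
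$d\xi_i=\sum_j(\xi_i-\xi_j)$, the common diameter is at least $|d|$. Write
$F_0=G_1G_2$, where $G_1$ collects the roots at distance $<|d|$ from a given
one. Both factors have positive degree, and their resultant has absolute value
at least $|d|^{d^2}$. Decrease $\varepsilon$ by a fixed factor so that
$\|F-F_0\|<|d|^{2d^2}$. By Lemma~\ref{le:sylv} and the contraction principle,
the equation
\[
 U_1G_2+U_2G_1=F-F_0-U_1U_2
\]
has a solution with $\deg U_i<\deg G_i$. Thus $F=(G_1+U_1)(G_2+U_2)$, and the
induction hypothesis applies to both factors.

Once $F$ is split, $z-(\xi_i-\xi_j)$ is a monic factor of $F^\#$. Therefore
$\|\xi_i-\xi_j\|=|\xi_i(0)-\xi_j(0)|$. A last decrease of $\varepsilon$, by the
factor $|\pi\,d!|$, gives (\ref{eq:diff}).
\end{proof}

We let a point of $K$ follow the mean of the nearest roots. For $z\in K$ let
$J(z)$ be the set of indices $i$ for which $|z-\xi_i(0)|$ is minimal, and put
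\[
 L_F(z)=z+\frac1{\#J(z)}\sum_{i\in J(z)}\zeta_i .
\]
This is invariant under the Galois group of $K'$, so it belongs to
$\cA_{\kappa\varepsilon}$. Its value at $t=0$ is $z$.

\begin{lemma}\label{le:line}
The following holds on any polydisc of radius at most $\kappa\varepsilon$.
\begin{enumerate}
\item For every monic factor $G$ of $F$, the function $G(L_F(z))$ is steady.
\item $\|L_F(z)-L_F(z')-(z-z')\|\leq|\pi|\,|z-z'|$. So for each $t$ the map
$z\mapsto L_F(z)(t)$ is a bijective isometry of $K$.
\item If $F$ and $\widetilde F$ are equisingular of degree $d$ and norm at most
$M$, then
\[
 \|L_F(z)-L_{\widetilde F}(z)\|\leq|d!|^{-1}M\|F-\widetilde F\|^{1/d}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in J(z)$ and any $j$ we have $|\xi_i(0)-\xi_j(0)|\leq|z-\xi_j(0)|$. Now
$L_F(z)-\xi_j$ is the sum of $z-\xi_j(0)$ and of the mean of the
$\zeta_i-\zeta_j$ for $i\in J(z)$. By (\ref{eq:diff}) this mean has norm at most
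$|\pi|\,|z-\xi_j(0)|$. So $L_F(z)-\xi_j$ is steady, which gives the first point.

The second point is clear if $J(z)=J(z')$. Otherwise $|z-z'|$ is at least the
distance from $z$, and from $z'$, to the roots of $F_{|t=0}$. Then
$|\xi_i(0)-\xi_j(0)|\leq|z-z'|$ for all $i,j\in J(z)\cup J(z')$, and
(\ref{eq:diff}) gives the result.

For the last point let $\eta=M\|F-\widetilde F\|^{1/d}$. By
Lemma~\ref{le:roots}, applied to the Gauss norm, we may assume that
$\|\xi_i-\tilde\xi_i\|\leq\eta$. If $|z-\xi_i(0)|>\eta$ for all $i$, the set
$J(z)$ is the same for $F$ and $\widetilde F$ and we are done. If
$|z-\xi_j(0)|\leq\eta$ for some $j$, the steady functions $L_F(z)-\xi_j$ and
$L_{\widetilde F}(z)-\tilde\xi_j$ both have norm at most $\eta$, and we are done
again.
\end{proof}

\subsection{Motion of the affine space}

Let $\cF\subseteq K[t,y,x]$ be finite, with $y=(y_1,\dots,y_m)$ and
$x=(x_1,\dots,x_n)$. A {\bf motion} for $\cF$ at $t=0$ consists of a radius
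$\varepsilon$, a tuple $\hat y\in\cA_\varepsilon^m$ for each $y\in K^m$, and a
tuple $\hat x_y\in\cA_\varepsilon^n$ for each $(y,x)\in K^m\times K^n$, such
that:
\begin{description}
\item[(M1)] $\hat y(0)=y$, $\hat x_y(0)=x$, $\|\hat y-y\|\leq|\pi y|$ and
$\|\hat x_y-x\|\leq|\pi x|$.
\item[(M2)] $F(t,\hat y,\hat x_y)$ is steady for every $F\in\cF$.
\item[(M3)] For every $t\in T_\varepsilon$, the map $y\mapsto\hat y(t)$ is a
volume-preserving Borel bijection of $K^m$. For every $t$ and $y$, the map
$x\mapsto\hat x_y(t)$ is a volume-preserving Borel bijection of $K^n$.
\item[(M4)] For $y,y'$ in a bounded set and every $t\in T_\varepsilon$,
\[
 \|\hat y-\hat y'\|\leq C|\hat y(t)-\hat y'(t)|^\alpha ,
\]
where $C$ and $\alpha$ depend only on the bounded set.
\end{description}
These properties persist when $\varepsilon$ decreases. By (M1) the bijections
in (M3) preserve the unit balls. No continuity is required of $\hat x_y$.
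Motions at another point $t_0$ are defined by translation.

\begin{proposition}\label{pr:motion}
There is a non-zero $\Delta\in K[t]$ such that $\cF$ has a motion at every
point of $K^a$ where $\Delta$ does not vanish.
\end{proposition}

\begin{proof}
We add the variables one at a time. We also show that $K^m\times K^n$ has a
finite Borel partition on each piece of which $(\hat y,\hat x_y)$ depends
continuously on $(y,x)$. If there are no variables besides $t$, take for
$\Delta$ the product of the non-zero elements of $\cF$, and $\varepsilon$
small.

\paragraph{Step 1: one more variable.}
Write $z$ for the last variable and $u$ for the other ones among $(y,x)$. We may
assume that $z\in\cF$ and $0\notin\cF$. A truncation of $F=\sum a_l(t,u)z^l$ is
a sum $\sum_{l\leq e}a_lz^l$ with $a_e\neq0$. Choose a subset of $\cF$
containing $z$ and a truncation of each of its elements. Let $G$ be the product
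of these truncations and $a_G$ its leading coefficient. The coefficients of
$(G/a_G)^\#$ are quotients of polynomials by powers of $a_G$. Let
$\cF'\subseteq K[t,u]$ consist of these numerators, for all choices of $G$, and
of all the $a_l$.

Take a motion $\hat u$ for $\cF'$. Each $a_l(t,\hat u)$ is zero or invertible,
according as $a_l(0,u)$ is zero or not. So each $F(t,\hat u,z)$ is either zero
or a unit times a monic polynomial. Let $F_u$ be the product of these monic
polynomials. It is a specialisation of one of the $G/a_G$, hence it is
equisingular. Its degree is bounded, so after one decrease of $\varepsilon$ we
can put
\[
 \hat z=L_{F_u}(z)
\]
for all $(u,z)$.

The first point of Lemma~\ref{le:line} gives (M2). It also gives
$L_{F_u}(0)=0$, because $z$ divides $F_u$. The second point then gives (M1).
Refine the partition for $\hat u$ according to the vanishing of the $a_l(0,u)$.
On each piece $F_u$ has constant degree and depends continuously on $u$. So
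$\hat z$ is continuous in $(u,z)$ there, by the last two points of the lemma.
For fixed $u$ and $t$ the map $z\mapsto\hat z(t)$ is a bijective isometry, and
(M3) follows from Fubini's theorem. This completes the induction step when $z$
is one of the $x_i$.

\paragraph{Step 2: the H\"older estimate.}
Suppose that $z$ is one of the $y_i$, so that no $x_i$ is present yet. Before
Step~1 we change coordinates. Let $F^\circ$ be the part of $F\neq0$ of highest
degree in $(u,z)$. Choose a vector $v$ with coordinates in $R$ such that
$F^\circ(t,v,1)\neq0$ in $K[t]$ for every such $F\in\cF$. The shear
$(u,z)\mapsto(u+zv,z)$ is a linear isometry, so it suffices to find a motion
for the polynomials $F(t,u+zv,z)$. Their leading coefficients in $z$ are
non-zero elements of $K[t]$.

Now perform Step~1. The degree of $F_u$ is constant, and its coefficients are
fixed polynomials in $\hat u$ over $\cA_\varepsilon$. For $u,u'$ in a bounded
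set, Lemma~\ref{le:line} and the induction hypothesis give
\[
 \|L_{F_u}(z')-L_{F_{u'}}(z')\|\leq\eta,
 \qquad\text{where }\eta=C|\hat u(t)-\hat u'(t)|^\alpha .
\]
By the second point of the same lemma,
\[
 \|\hat z-\hat z'\|\leq\max(|z-z'|,\eta)
 \quad\text{and}\quad
 |z-z'|\leq\max(|\hat z(t)-\hat z'(t)|,\eta).
\]
This proves (M4).
\end{proof}

\section{Division}\label{se:division}

For a function $w$ on a subset of an affine space, let $[w]$ be the maximum of
$\sup|w|$ and of the Lipschitz constant of $w$. This norm is complete,
ultrametric and submultiplicative. Fix $d\geq1$ and $M\geq1$, and let $\cW$ be
the set of monic polynomials in $K[z]$ of degree $d$ and norm at most $M$.

\begin{theorem}[Division]\label{th:division}
There is an integer $r$, depending only on $n$ and $d$, such that every
$h:R^n\to K$ with $\|h\|_r<\infty$ can be written
\[
 h(x)=S(x,W)+\sum_{i=1}^nW_i(x_i)E_i(x,W)
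 \qquad(x\in R^n,\ W\in\cW^n).
\]
Here $S$ is a polynomial in $x$ of degree $<2d$ in each variable. Its
coefficients and the functions $E_i$ satisfy $[\,\cdot\,]\leq C\|h\|_r$, with
$C$ independent of $h$.
\end{theorem}

We first divide a monomial supported on a ball.

\begin{lemma}\label{le:ball}
There is an integer $b\geq1$, depending only on $d$, with the following
property. Let $B=z_0+\pi^lR\subseteq R$, $\varepsilon=|\pi|^l$,
$v=(z-z_0)/\pi^l$ and $j\geq0$. Then on $R\times\cW$
\[
 1_B(z)v^j=e(z,W)+W(z)u(z,W),
\]
where $e$ is a polynomial in $z$ of degree $<2d$. The coefficients of $e$ and
the function $u$ satisfy $[\,\cdot\,]\leq C\varepsilon^{-b}$, with $C$
independent of $B$.
\end{lemma}

\begin{proof}
Call a function moderate if it satisfies such a bound, with an exponent
depending only on $d$. The function $1_B$ is moderate. So are sums and products
of two moderate functions, and so is the inverse of a moderate function of
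absolute value at least $\varepsilon^{d^2}$.

Write $W=W'W''$, where the monic polynomial $W'$ collects the roots
$\xi\in\overline K$ with $|\xi-z_0|\leq\varepsilon$. Both factors are in $K[z]$
and have norm at most $M$. Moreover
\[
 |\Res(W',W'')|\geq\varepsilon^{d^2},\qquad
 |W''|\geq\varepsilon^d\text{ on }B,\qquad
 |W'|\geq\varepsilon^d\text{ on }R\setminus B.
\]

Let us check that their coefficients are moderate functions of $W$. They are
bounded, so we only need to compare $W$ with a polynomial $\widetilde W$ such
that $|W-\widetilde W|<M^{-2d^2}\varepsilon^{d^3}$. By Lemma~\ref{le:roots},
$\widetilde W'$ has the same degree as $W'$, and the pair
$U=(\widetilde W'-W',\widetilde W''-W'')$ satisfies
\[
 |U|\leq M^d|W-\widetilde W|^{1/d}<M^{-d}\varepsilon^{d^2}.
\]
We have $\widetilde W-W=U_1W''+U_2W'+U_1U_2$. So Lemma~\ref{le:sylv} gives
\[
 |U|\leq M^d\varepsilon^{-d^2}\max(|W-\widetilde W|,|U|^2),
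\]
whence $|U|\leq M^d\varepsilon^{-d^2}|W-\widetilde W|$ as required. The argument
also shows that the level sets of $d'=\deg W'$ have moderate indicator
functions. We may therefore fix $d'$.

By Cramer's rule, $A'W'+A''W''=1$ for polynomials $A',A''$ with moderate
coefficients and $\deg A''W''<d$. Thus
\[
 1_B=A''W''+Wu_0,
\]
where $u_0=A'/W''$ on $B$ and $u_0=-A''/W'$ elsewhere. This function is
moderate.

Write $W'(z)=\pi^{ld'}V(v)$. Then $V$ is monic, and its coefficients are
moderate with values in $R$. Let $v^j=VG+G_0$ be the Euclidean division. The
coefficients of $G$ and $G_0$ are integer polynomials in those of $V$, and
integer polynomials are $1$-Lipschitz on unit balls. Hence $1_BG(v)$ is
moderate, with an exponent independent of $j$. So are the coefficients of
$G_0(v)$ as a polynomial in $z$, because its degree is $<d$. We conclude with
\[
 e=G_0A''W''\quad\text{and}\quad u=G_0u_0+\pi^{-ld'}1_BG/W''.\qedhere
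\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:division}]
Let $r=nb+1$. Let $h^{(l)}$ be equal, on each ball $B$ of radius $|\pi|^l$, to
a polynomial $h_B$ as in the definition of $\|h\|_r$, with $A=2\|h\|_r$. Put
$h_0=h^{(0)}$ and $h_l=h^{(l)}-h^{(l-1)}$, so that $h=\sum h_l$.

On a ball $B=B_1\times\dots\times B_n$ of radius $\varepsilon=|\pi|^l$, the
function $h_l$ is a polynomial of degree $<r$, bounded by
$C\|h\|_r\varepsilon^r$. All norms on the polynomials of degree $<r$ on $R^n$
are equivalent. So $1_Bh_l$ is a combination of products
$w_1(x_1)\cdots w_n(x_n)$, where $w_i=1_{B_i}v^{j_i}$ and $j_i<r$, with
coefficients bounded by $C\|h\|_r\varepsilon^r$. Write $w_i=e_i+W_iu_i$ as in
Lemma~\ref{le:ball}. Then
\[
 w_1\cdots w_n=e_1\cdots e_n+
 \sum_iW_i\cdot e_1\cdots e_{i-1}u_iw_{i+1}\cdots w_n .
\]
We sum over all the balls and use the ultrametric inequality. This gives a
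decomposition of $h_l$ of the required form, with norms at most
$C\|h\|_r\varepsilon^{r-nb}=C\|h\|_r|\pi|^l$. The sum over $l$ converges.
\end{proof}

\section{Preparation}\label{se:prep}

We now begin the proof of Theorem~\ref{th:main}. Let $c$ and $D_1$ be given by
Lemma~\ref{le:length}. Let $r$ be given by Theorem~\ref{th:division} for
$d=2c$, and let $D_0=\max(D_1,4nc)$.

We identify each $N_j$ with $R^n$ by a translation and a homothety. This is
harmless, as $\varphi$ will preserve each $N_j$. The parameter
$t=(t_1,\dots,t_k)$ ranges over $\cP_D^k=K^a$. In the formulas below, $x$ ranges
over any one of the $k$ copies of $R^n$, and we drop the index $j$.

Let $\cF$ consist, for each copy, of the following polynomials:
\begin{itemize}
\item the generators of $I(H+t-y)$;
\item the polynomials $s$ of Proposition~\ref{pr:monic};
\item the numerators of the coefficients of the corresponding $W_i^\#$, written
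over powers of $s$.
\end{itemize}
Let $\Delta$ be the product of the polynomial given by
Proposition~\ref{pr:motion} and of the $k$ polynomials $\Delta_0$. Fix
$f=H+t_0$ with $\Delta(t_0)\neq0$, and a motion for $\cF$ at $t_0$. We have to
show that $f$ is $r$-stable.

Translate $t_0$ to the origin, so that our family reads $f+t-y$. After
multiplying $f$, $t$ and $y$ by the same constant, we may assume that $f$ has
coefficients in $R$. Take $\varepsilon\leq1$ and write $T=T_\varepsilon$. By
compactness, for $\varepsilon$ small there is a finite partition of $R^m$ in
balls $Y$ such that, for each $Y$ and each copy, one of the $|s|$ is a non-zero
constant on $T\times Y$. Over $Y$ we use the polynomials $W_i(z;t,y)$ attached
to this $s$. Their coefficients are then bounded and Lipschitz on $T\times R^m$.

For $y\in Y$ the function $s(t,\hat y)$ is invertible by (M2). So
$W_i(z;t,\hat y)$ is well defined, and it is equisingular by (M2) again. We
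decrease $\varepsilon$ once more, so that the conclusion of
Lemma~\ref{le:split} holds for all these polynomials.

For $x\in R^n$ and a polynomial map $P$ over $R$, let $\mu(x;P)$ be the largest
absolute value of the $m\times m$ Jacobian minors of $P$ at $x$, or $0$ if
$n<m$. Let
\[
 \rho(x;P)=\max\big(|P(x)|,\mu(x;P)\big).
\]
Clearly $\rho\leq1$ and
\begin{equation}\label{eq:rho}
 \rho(\tilde x;\widetilde P)\leq
 \max\big(\rho(x;P),|x-\tilde x|,|P-\widetilde P|\big).
\end{equation}
Since $W_i(x_i)$ is a combination of the generators of $I(f+t-y)$, we have on
$R^n\times T\times R^m$
\begin{equation}\label{eq:W}
 |W_i(x_i;t,y)|\leq C\rho(x;f+t-y).
\end{equation}

The motion of $x$ may be discontinuous. The next lemma says that its jumps are
small near the singular points of the fibres.

\begin{lemma}\label{le:rough}
Let $(x,y)$ and $(x',y')$ be in $R^n\times R^m$, and let
\[
 \Lambda=\max\big(|y-y'|,\rho(x;f-y),\rho(x';f-y')\big).
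\]
Write $\hat x=\hat x_y$ and $\hat x'=\hat x'_{y'}$. Then for every $t\in T$
\[
 \|\hat x-\hat x'\|\leq C\max\big(|\hat x(t)-\hat x'(t)|,\Lambda\big)^\alpha .
\]
\end{lemma}

\begin{proof}
If $y$ and $y'$ are not in the same ball $Y$, then $\Lambda$ is bounded below
and there is nothing to prove. Otherwise fix $i$, and let $W=W_i(z;t,\hat y)$
and $W'=W_i(z;t,\hat y')$. By (M2) the generators of $I(f+t-y)$, evaluated at
$(t,\hat y,\hat x)$, have norm at most $\Lambda$. So
$\|W(\hat x_i)\|\leq C\Lambda$, and likewise $\|W'(\hat x'_i)\|\leq C\Lambda$.
By (M4), $\|W-W'\|\leq C\Lambda^\alpha$. Hence both $W(\hat x_i)$ and
$W(\hat x'_i)$ have norm at most $C\Lambda^\alpha$.

The norm is multiplicative, so there are roots $\xi,\xi'$ of $W$ such that
$\|\hat x_i-\xi\|$ and $\|\hat x'_i-\xi'\|$ are at most $C\Lambda^{\alpha/c}$.
Since $\xi-\xi'$ is steady, $\|\xi-\xi'\|=|\xi(t)-\xi'(t)|$. The result follows.
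\end{proof}

\begin{proposition}\label{pr:prep}
Let $0<\delta\leq|\pi|\varepsilon$. If $\|g-f\|_r$ is small enough, there is a
map $\sigma:R^m\to T$ with $[\sigma]\leq\delta$ and the following property. For
$y\in R^m$ write
\[
 g-y=Q_y+E_y,\qquad\text{where }Q_y=f+\sigma(y)-y .
\]
Then for all $x,\tilde x\in R^n$
\begin{align}
 |E_y(x)|&\leq\delta\,\rho(x;Q_y)^2,\label{eq:E1}\\
 |E_y(x)-E_y(\tilde x)|&\leq
 \delta\max\big(\rho(x;Q_y),\rho(\tilde x;Q_y)\big)\,|x-\tilde x|.\label{eq:E2}
\end{align}
\end{proposition}

\begin{proof}
Divide each component of $h=g-f$, on each copy, by the polynomials
$W_i(z;t,y)^2$. Theorem~\ref{th:division} gives
\[
 h(x)=S(t,y)(x)+\sum_iW_i(x_i;t,y)^2E_i(x,t,y),
\]
with $[S]$ and $[E_i]$ at most $C\|h\|_r$. The remainders have degree
$<4nc\leq D$, so $S$ is a map from $T\times R^m$ to $\cP_D^k$. Assume that
$[S]\leq\delta$. Then $t\mapsto S(t,y)$ is a contraction of $T$. Its fixed point
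$\sigma(y)$ satisfies $[\sigma]\leq\delta$, and
\[
 E_y(x)=\sum_iW_i(x_i;\sigma(y),y)^2E_i(x,\sigma(y),y).
\]
By (\ref{eq:W}) the two estimates hold with $C\|h\|_r$ in place of $\delta$,
which is enough.
\end{proof}

In particular $g$ takes values in $R^m$, it is $1$-Lipschitz on each copy, and
$|g-f|\leq\delta$. Note also that $|Q_y-Q_{y'}|\leq|y-y'|$.

\section{Stability}\label{se:stab}

We keep the setting of Section~\ref{se:prep}, and fix $\delta$, $g$ and $\sigma$
as in Proposition~\ref{pr:prep}. Let $\delta_1=\delta/\varepsilon\leq|\pi|$. We
are going to construct admissible homeomorphisms $\varphi$ of $R^n$ and $\psi$
of $R^m$ with $g\circ\varphi=\psi\circ f$, which move no point by more than
$\delta_1^{1/2}/|\pi|$. The map $\psi$ will be the same for all the copies of
$R^n$, and we extend it by the identity. Since $\delta$ is arbitrarily small,
this will prove Theorem~\ref{th:main}.

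\subsection{The target}

Let $y\in R^m$. By (\ref{eq:cauchy}) the map $t\mapsto\sigma(\hat y(t))$ is a
$\delta_1$-Lipschitz map from $T$ to itself. Let $\tau(y)$ be its fixed point,
and put
\[
 \psi(y)=\hat y(\tau(y)).
\]
Thus $\tau=\sigma\circ\psi$ and $|\psi(y)-y|\leq\delta_1$.

\begin{claim}\label{cl:psi}
$\psi$ is an admissible homeomorphism of $R^m$.
\end{claim}

\begin{proof}
The equation $\psi(y)=w$ is equivalent to $\hat y(\sigma(w))=w$, which has a
unique solution by (M3). So $\psi$ is bijective.

Let $y,y'\in R^m$ and $t=\tau(y)$. Then
$|\hat y'(t)-\psi(y')|\leq\delta_1|\psi(y)-\psi(y')|$, and therefore
\[
 |\psi(y)-\psi(y')|=|\hat y(t)-\hat y'(t)|.
\]
Both this number and $|y-y'|$ are at most $\|\hat y-\hat y'\|$. So (M4), applied
at $0$ and at $t$, shows that $\psi$ and $\psi^{-1}$ are H\"older.

Let $A\subseteq R^m$ be compact and open. The map $t\mapsto t-\sigma(\hat y(t))$
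is an isometry which vanishes at $\tau(y)$. So
$|t-\sigma(\hat y(t))|=|t-\tau(y)|$. If this is at most $\eta\in|K^\times|$,
then $|\hat y(t)-\psi(y)|\leq\eta/\varepsilon$. Now $\psi(A)$ is compact and
open. Hence for small $\eta$ the bijection $(y,t)\mapsto(\hat y(t),t)$ of
$R^m\times T$ sends
\[
 \{(y,t):y\in A,\ |t-\tau(y)|\leq\eta\}
 \ \text{ onto }\
 \{(w,t):w\in\psi(A),\ |t-\sigma(w)|\leq\eta\}.
\]
By (M3) and Fubini's theorem these two sets have the same volume, that is
$\eta^a\vol A=\eta^a\vol\psi(A)$.
\end{proof}

For $y\in R^m$ let $\theta_y(x)=\hat x_y(\tau(y))$. This is a volume-preserving
Borel bijection of $R^n$, with $|\theta_y(x)-x|\leq\delta_1$. Since
$Q_{\psi(y)}=f+\tau(y)-\hat y(\tau(y))$, property (M2) gives
\begin{equation}\label{eq:theta}
 |Q_{\psi(y)}(\theta_y(x))|=|f(x)-y|,\qquad
 \mu(\theta_y(x);Q_{\psi(y)})=\mu(x;f).
\end{equation}
Apply Lemma~\ref{le:rough} at $t=0$ and at $t=\tau(y)$. Since $\tau$ is
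H\"older, (\ref{eq:cauchy}) yields, with the same $\Lambda$,
\begin{equation}\label{eq:rough}
\begin{split}
 |\theta_y(x)-\theta_{y'}(x')|&\leq C\max(|x-x'|,\Lambda)^\alpha,\\
 |x-x'|&\leq C\max(|\theta_y(x)-\theta_{y'}(x')|,\Lambda)^\alpha .
\end{split}
\end{equation}

\subsection{The source when $n<m$}

Here $\rho(x;P)=|P(x)|$, so (\ref{eq:E1}) gives $|g(x)-y|=|Q_y(x)|$. By
(\ref{eq:theta}),
\begin{equation}\label{eq:tube}
 |g(\theta_y(x))-\psi(y)|=|f(x)-y|.
\end{equation}
Let $\varphi(x)=\theta_{f(x)}(x)$. By (\ref{eq:tube}),
$g\circ\varphi=\psi\circ f$ and $\varphi$ is bijective: the inverse image of $w$
is $\theta_y^{-1}(w)$, where $y=\psi^{-1}(g(w))$. We also have
\begin{equation}\label{eq:ff}
 |f(x)-f(x')|\leq|x-x'|,\qquad
 |f(x)-f(x')|\leq C|\varphi(x)-\varphi(x')|^\alpha ,
\end{equation}
the second inequality because $f=\psi^{-1}\circ g\circ\varphi$. So
(\ref{eq:rough}) shows that $\varphi$ and $\varphi^{-1}$ are H\"older.

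Let $A\subseteq R^n$ be compact and open. If $|f(x)-y|\leq\eta$, then
$|\theta_y(x)-\varphi(x)|\leq C\eta^\alpha$ by (\ref{eq:rough}). So for small
$\eta\in|K^\times|$ and every $y$, the map $\theta_y$ sends
\[
 \{x\in A:|f(x)-y|\leq\eta\}
 \ \text{ onto }\
 \{w\in\varphi(A):|g(w)-\psi(y)|\leq\eta\}.
\]
Integrating their volumes over $y$ and using Claim~\ref{cl:psi}, we get
$\eta^m\vol A=\eta^m\vol\varphi(A)$. This settles the case $n<m$.

\subsection{The source when $n\geq m$}

We use $\theta_y$ itself only on the critical set. Elsewhere we use it to match
balls on which $f$ and $g$ are trivial fibrations. These balls are provided by
the following form of Hensel's lemma.

\begin{lemma}\label{le:chart}
Let $P$ be a polynomial map over $R$, and $x_0\in R^n$ a point with
$\mu(x_0;P)=\ell>0$. Let $B$ be the ball of radius $|\pi|\ell$ around $x_0$, and
$F=P+E$, where $E$ is $|\pi|\ell$-Lipschitz on $B$. Choose a minor of absolute
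value $\ell$ at $x_0$. Let $x^\flat$ be the tuple of the $n-m$ variables it does
not involve, and $B^\flat$ the corresponding projection of $B$.

Then $\chi(x)=(F(x),x^\flat)$ is a bijection from $B$ onto $F(B)\times B^\flat$.
It is $1$-Lipschitz, its inverse is $\ell^{-1}$-Lipschitz, and it multiplies
volumes by $\ell$. The set $F(B)$ is a union of balls of radius $|\pi|\ell^2$.
\end{lemma}

\begin{proof}
Write the Jacobian matrix of $P$ at $x_0$ as $(A\mid A^\flat)$, with
$|\det A|=\ell$. Let $X$ be the Jacobian matrix of $(P,x^\flat)$ at $x_0$. Then
$|\det X|=\ell$, and $A^{-1}$ and $X^{-1}$ have norm at most $\ell^{-1}$. The
map $\chi-X$ is $|\pi|\ell$-Lipschitz on $B$. So $X^{-1}\chi$ is an isometry
from $B$ onto a ball of the same radius.

The chosen minor is maximal, so $|A^{-1}A^\flat|\leq1$ by Cramer's rule. Hence
$X$ sends the ball $|x|\leq|\pi|\ell$ onto a product. Its first factor is the
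image by $A$ of the ball of radius $|\pi|\ell$ of $K^m$, a group containing the
ball of radius $|\pi|\ell^2$. Its second factor is the ball of radius
$|\pi|\ell$ of $K^{n-m}$. All the assertions follow.
\end{proof}

Put
\[
 \lambda_f(x)=\mu(x;f)\quad\text{and}\quad\lambda_g(x)=\rho(x;Q_{g(x)}).
\]
Let $\ell\in|K^\times|$, $\ell\leq1$. By (\ref{eq:rho}), the sets
$\{\lambda_f=\ell\}$ and $\{\lambda_g=\ell\}$ are disjoint unions of balls of
radius $|\pi|\ell$. We call them the {\bf $f$-balls} and the {\bf $g$-balls} of
level $\ell$.

Lemma~\ref{le:chart} gives a chart $(f,x^\flat)$ on every $f$-ball. It also
gives a chart $(g,x^\flat)$ on every $g$-ball. To see this, take $x_0$ in the
ball and $y=g(x_0)$. Then $\rho(\cdot\,;Q_y)=\ell$ on the ball. By
(\ref{eq:E1}), $|Q_y(x_0)|=|E_y(x_0)|<\ell$, so $\mu(x_0;Q_y)=\ell$. By
(\ref{eq:E2}), $E_y$ is $|\pi|\ell$-Lipschitz on the ball, so the lemma applies
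to $g-y$.

We fix one chart on each ball. The minors of $f$ and $Q_y$ differ by at most
$\delta$. So if a ball is both an $f$-ball and a $g$-ball of level
$\ell>\delta$, we can and do use the same variables $x^\flat$ for both charts.

\begin{claim}\label{cl:match}
Let $y\in R^m$. Let $\cB$ be the set of $f$-balls of level $\ell$ which meet
$f^{-1}(y)$, and $\cB'$ the set of $g$-balls of level $\ell$ which meet
$g^{-1}(\psi(y))$. There is a bijection $\beta:\cB\to\cB'$ such that
$\theta_y(B)$ meets $\beta(B)$ for every $B\in\cB$.
\end{claim}

\begin{proof}
Let $\eta=|\pi|\ell^2$, $Q=Q_{\psi(y)}$ and
\[
 \Omega=\{|f-y|\leq\eta,\ \lambda_f=\ell\},\qquad
 \Omega'=\{|g-\psi(y)|\leq\eta,\ \lambda_g=\ell\}.
\]
By (\ref{eq:theta}), $\theta_y(\Omega)$ is the set of $x$ such that
$|Q(x)|\leq\eta$ and $\rho(x;Q)=\ell$. When $\rho(x;Q)=\ell$, the conditions
$|Q(x)|\leq\eta$ and $|g(x)-\psi(y)|\leq\eta$ are equivalent by (\ref{eq:E1}).
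When $|g(x)-\psi(y)|\leq\eta$, the conditions $\rho(x;Q)=\ell$ and
$\lambda_g(x)=\ell$ are equivalent by (\ref{eq:rho}). So
$\theta_y(\Omega)=\Omega'$.

By Lemma~\ref{le:chart}, $\Omega$ is covered by $\cB$ and meets each ball of
$\cB$ in a set of volume $v=\eta^m(|\pi|\ell)^{n-m}/\ell$. The same holds for
$\Omega'$ and $\cB'$. Consider the matrix
\[
 \vol\big(\Omega\cap B\cap\theta_y^{-1}(B')\big),
 \qquad(B,B')\in\cB\times\cB' .
\]
Since $\theta_y$ preserves volumes, all its row sums and column sums are equal
to $v>0$. By Hall's marriage theorem there is a bijection $\beta$ such that all
the entries $(B,\beta(B))$ are non-zero.
\end{proof}

Since $\psi$ is H\"older, there is an integer $\gamma\geq2$ with the following
property: for every $\ell$ and every ball $V\subseteq R^m$ of radius
$(|\pi|\ell)^\gamma$, both $V$ and $\psi(V)$ have diameter at most
$|\pi|\ell^2$. For each such pair $(\ell,V)$, choose a point $y_V\in V$ and let
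$\beta:\cB\to\cB'$ be given by Claim~\ref{cl:match} for $y_V$.

We call {\bf cells} of level $\ell$ the sets $B\cap f^{-1}(V)$, for all $V$ and
all $B$ in the corresponding $\cB$. By the last assertion of
Lemma~\ref{le:chart}, they form a partition of $\{\lambda_f=\ell\}$, and the
chart of $B$ identifies $B\cap f^{-1}(V)$ with $V\times B^\flat$. In the same
way the sets $\beta(B)\cap g^{-1}(\psi(V))$ form a partition of
$\{\lambda_g=\ell\}$, and are identified with $\psi(V)\times\beta(B)^\flat$. We
define $\varphi$ as follows.
\begin{itemize}
\item On a cell, $\varphi$ is given in these charts by $\psi$ on the first
factor and by a translation from $B^\flat$ onto $\beta(B)^\flat$ on the second.
We take the zero translation if these two balls are equal.
\item If $\lambda_f(x)=0$, then $\varphi(x)=\theta_{f(x)}(x)$.
\end{itemize}

\begin{claim}
$\varphi$ is a volume-preserving bijection of $R^n$, and
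$g\circ\varphi=\psi\circ f$.
\end{claim}

\begin{proof}
On each cell, $g\circ\varphi=\psi\circ f$ by construction. Both charts multiply
volumes by $\ell$. So by Claim~\ref{cl:psi}, $\varphi$ is a volume-preserving
bijection from $\{\lambda_f>0\}$ onto $\{\lambda_g>0\}$.

The condition $\rho(x;f-y)=0$ means that $y=f(x)$ and $\lambda_f(x)=0$. By
(\ref{eq:E1}), the condition $\rho(w;Q_{\psi(y)})=0$ means that $\psi(y)=g(w)$
and $\lambda_g(w)=0$. By (\ref{eq:theta}) these two conditions are equivalent
when $w=\theta_y(x)$. So $\varphi$ is a bijection from $\{\lambda_f=0\}$ onto
$\{\lambda_g=0\}$, and $g\circ\varphi=\psi\circ f$ there too. The first of these
sets has volume zero by Remark~\ref{re:nondeg}. So does the second, because
their complements have the same volume.
\end{proof}

For every $x\in R^n$, with $\ell=\lambda_f(x)$, there is a pair $(x_*,y_*)$ such
that
\begin{equation}\label{eq:comp}
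 \max\big(|x-x_*|,\ |f(x)-y_*|,\ \rho(x_*;f-y_*),\
 |\varphi(x)-\theta_{y_*}(x_*)|\big)\leq\ell .
\end{equation}
If $\ell=0$, take $(x,f(x))$. If $x$ is in the cell $B\cap f^{-1}(V)$, take
$y_*=y_V$ and a point $x_*\in B$ such that $\theta_{y_*}(x_*)\in\beta(B)$.

\begin{claim}
$\varphi$ and $\varphi^{-1}$ are H\"older.
\end{claim}

\begin{proof}
Let $x,x'\in R^n$ with $\ell=\lambda_f(x)\geq\lambda_f(x')$. Put $u=|x-x'|$ and
$u'=|\varphi(x)-\varphi(x')|$. The inequalities (\ref{eq:ff}) hold here for the
same reason as before. Together with (\ref{eq:comp}) and (\ref{eq:rough}), they
give
\begin{equation}\label{eq:uu}
 u'\leq C\max(u,\ell)^\alpha\quad\text{and}\quad
 u\leq C\max(u',\ell)^\alpha .
\end{equation}
If $\ell=0$ we are done. Otherwise let $B\cap f^{-1}(V)$ be the cell containing
$x$.

\paragraph{Case 1:} $f(x')\notin V$. Then
$|f(x)-f(x')|>(|\pi|\ell)^\gamma$. So $\ell\leq C\min(u,u')^\alpha$ by
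(\ref{eq:ff}), and (\ref{eq:uu}) gives the result.

\paragraph{Case 2:} $f(x')\in V$ and $x'\notin B$. Then $\varphi(x')$ is in
$g^{-1}(\psi(V))$ but not in the image of the cell, so it is not in $\beta(B)$.
Hence $\ell\leq\min(u,u')$, and again (\ref{eq:uu}) gives the result.

\paragraph{Case 3:} $x'$ is in the same cell as $x$. The Lipschitz bounds on the
charts give $u'\leq C\ell^{-1}u^\alpha$ and $u\leq C\ell^{-1}u'^\alpha$. As $u$
and $u'$ are at most $\ell$, we get $u'^2\leq Cu^\alpha$ and
$u^2\leq Cu'^\alpha$.
\end{proof}

It remains to bound $|\varphi(x)-x|$. Let $\ell=\lambda_f(x)$. By
(\ref{eq:comp}) we have $|\varphi(x)-x|\leq\max(\ell,\delta_1)$, which is enough
if $|\pi|\ell\leq\delta_1^{1/2}$. Otherwise $|\pi|\ell>\delta_1$, so every
$\theta_y$ preserves the $f$-ball $B$ containing $x$, and $\beta(B)=B$. By our
choices of charts and translations, $\varphi(x)^\flat=x^\flat$. Moreover
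\[
 |g(\varphi(x))-g(x)|=|\psi(f(x))-g(x)|\leq\delta_1 .
\]
The chart of $g$ on $B$ then gives
$|\varphi(x)-x|\leq\delta_1/\ell\leq\delta_1^{1/2}$. This completes the proof of
Theorem~\ref{th:main}.\qed

\end{document}
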